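\documentclass{amsart}

\renewcommand\P{\mathbb P}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\HH{\mathbb H}
\newcommand\cO{\mathcal O}
\newcommand\E{\mathrm e}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\gr{gr}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\Id{Id}
\DeclareMathOperator\im{Im}
\DeclareMathOperator\Ker{Ker}
\DeclareMathOperator\Coker{Coker}
\DeclareMathOperator\mult{mult}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\begin{document}

\title[Hypergeometric Hodge numbers via Higgs complexes]{Hodge numbers of hypergeometric differential operators via twisted Higgs complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The solutions of an irreducible regular hypergeometric equation with real parameters carry a complex polarizable variation of Hodge structures. We give a short proof of Fedorov's formulas for its Hodge numbers and for its local Hodge invariants at $0$ and $\infty$, and hence of the conjecture of Corti and Golyshev. To a generic real number $t$ we attach a graded two-term complex of vector bundles on $\P^1$. By the maximum principle its cohomology is a line, and the formulas are read off from the jumps of the degree of this line as $t$ varies. Neither middle convolution nor induction on the rank is used.
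\end{abstract}

\maketitle

\section{Introduction}
Let
\[
    0\le\alpha_1\le\ldots\le\alpha_h<1,\qquad 0\le\beta_1\le\ldots\le\beta_h<1
\]
be real numbers with $\alpha_j\ne\beta_k$ for all $j$ and $k$. The local solutions of the hypergeometric operator
\[
    \prod_j(D-\alpha_j)-z\prod_j(D-\beta_j),\qquad D=z\frac{d}{dz},
\]
are the flat sections of a rank $h$ holomorphic bundle with connection $(V,\nabla)$ on $X:=\P^1-\{0,1,\infty\}$. This bundle carries a complex polarizable variation of Hodge structures, unique up to a shift of the grading. A formula for the Hodge numbers was conjectured, in the case of real monodromy, by Corti and Golyshev~\cite{CG}. It was proved for all parameters by Fedorov~\cite{Fed}.

\begin{theorem*}[Fedorov]
Let $\rho(k):=\#\{j:\alpha_j<\beta_k\}-k$ for $1\le k\le h$. After a shift of the grading, $h^p=\#\rho^{-1}(p)$ for all $p$.
\end{theorem*}

We give a direct proof of this statement (Theorem~\ref{th:main}) and of Fedorov's finer description of the limits at $0$ and $\infty$ (Theorem~\ref{th:nu}).

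The proof in~\cite{Fed} and the later proofs by Fougeron~\cite{Fou} and Martin~\cite{Mar} are inductions on $h$. They rest on the theorem of Dettweiler and Sabbah~\cite{DS} on the Hodge data of a middle convolution, which in turn uses Saito's Thom--Sebastiani formula for Hodge modules. There are also proofs through geometric realizations: see~\cite{QX} for rational parameters and~\cite{RV,LY} for data defined over $\mathbb Q$. The unitary case is treated with parabolic bundles in~\cite{Wu}.

Our argument works with $(V,\nabla)$ itself and with its dual. For a generic $t\in\R$ we extend the Higgs complex of the variation to $\P^1$, using sections that are smaller than $|z|^{-t}$ at both $0$ and $\infty$. The maximum principle and the pseudo-reflection at $z=1$ show that the cohomology of this complex is a line, so it lies in a single Hodge degree $n(t)$ (Section~\ref{sect:Higgs}). One exact sequence then shows that $n(t)$ goes up by one at each $\alpha_j$ and down by one at each $\beta_j$, and that the levels it passes through are the Hodge degrees of the limits (Section~\ref{sect:proof}). Repeated parameters need no separate treatment. The calculation takes as input only the local monodromy and two standard facts about an arbitrary variation on a punctured disc (Proposition~\ref{pr:Schmid}).

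The ingredients have precedents. Katz~\cite{Katz} and Loeser--Sabbah~\cite{LS} characterize hypergeometric equations by the fact that their generic twists by $z^t$ have one-dimensional cohomology. For twists of finite order, Terasoma~\cite[\S8]{Ter} finds the Hodge type of this ``cohomological Mellin transform''; Fedorov remarks that Terasoma's results might lead to another proof. Hodge numbers of twisted cohomology are related to local invariants in~\cite[Props.~2.3.2, 2.3.3]{DS}, and such relations are combined with the vanishing of cohomology in~\cite{DR}. Lemma~\ref{lm:vanishing} is an instance of Griffiths' curvature argument~\cite{Gri}; it replaces an appeal to Zucker's degeneration theorem~\cite{Zuc}. What we add is the observation that one-dimensionality alone determines all the invariants in question.

\section{Main results}\label{sect:main}
Put $\E(x):=\exp(2\pi ix)$. Let $\mult(\alpha_k)$ be the number of indices $j$ with $\alpha_j=\alpha_k$, and define $\mult(\beta_k)$ in the same way. On sections of $V$ we write $D$ for $\nabla_{z\,d/dz}$. At the punctures $0$, $1$, $\infty$ we use the local coordinates $w=z$, $z-1$, $1/z$ respectively.

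\subsection{Monodromy}
The following is classical, see~\cite[Props.~3.2, 3.3, and Thm.~3.5]{BH}. Let $T_0$, $T_1$, $T_\infty$ be the standard generators of the monodromy group of $(V,\nabla)$.

\begin{proposition}\label{pr:monodromy}
{\rm(a)} Counted with multiplicity, the eigenvalues of $T_0$ are the $\E(\alpha_j)$ and those of $T_\infty$ are the $\E(-\beta_j)$. Moreover, $\rk(T_1-\Id)=1$.

{\rm(b)} The monodromy representation is irreducible, and it is determined up to isomorphism by {\rm(a)}. In a suitable basis $T_0^{-1}$ and $T_\infty$ are the companion matrices of their characteristic polynomials.
\end{proposition}

Only part (a) enters the calculation of the Hodge invariants.

\subsection{Complex polarizable variations of Hodge structures}\label{sect:CPVHS}
Let $V$ be a holomorphic bundle with connection on a curve with coordinate $z$, and let $\nabla_z$, $\nabla_{\bar z}$ be the flat covariant derivatives of smooth sections. A \emph{complex polarizable variation of Hodge structures} (CPVHS) on $V$ is a smooth decomposition $V=\bigoplus_{p\in\Z}H^p$ with two properties. First, on smooth sections
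\[
    \nabla_zH^p\subset H^p\oplus H^{p-1},\qquad \nabla_{\bar z}H^p\subset H^p\oplus H^{p+1}.
\]
Second, there is a flat hermitian form $Q$ for which the $H^p$ are orthogonal and the \emph{Hodge metric} $\langle\,,\rangle:=\bigoplus_p(-1)^pQ|_{H^p}$ is positive definite. The \emph{Hodge numbers} are $h^p:=\rk H^p$.

The subbundles $F^pV:=\bigoplus_{q\ge p}H^q$ are holomorphic. The symbol $\gr$ refers to this filtration unless another one is indicated. We identify $\gr^pV$ with $H^p$ as a smooth hermitian bundle. For a variation on $X$ we have $D(F^pV)\subset F^{p-1}V$, so $D$ induces an $\cO$-linear endomorphism $\theta$ of $\gr V$ of degree $-1$, the \emph{Higgs field}. The dual bundle $V^*$ is a CPVHS with components $(H^{-p})^*$ and with the dual metric. Its Higgs field is minus the transpose of $\theta$.

A rigid irreducible local system on $X$ whose local monodromies have eigenvalues of absolute value one underlies a CPVHS~\cite[Cor.~8.1]{Sim}. On an irreducible local system a CPVHS is unique up to a shift $H^p\mapsto H^{p+c}$~\cite[Prop.~1.13]{Del}. By Proposition~\ref{pr:monodromy}, both results apply to the hypergeometric bundle.

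\begin{theorem}[{\cite[Thm.~1]{Fed}}]\label{th:main}
The Hodge numbers of any CPVHS on the hypergeometric bundle $(V,\nabla)$ are, after a shift, $h^p=\#\rho^{-1}(p)$.
\end{theorem}
This is contained in Theorem~\ref{th:nu}(c) below.

\subsection{The conjecture of Corti and Golyshev}
Let $p_+$ and $p_-$ be the largest and the smallest values of $\rho$.

\begin{theorem}[{\cite[Thm.~2]{Fed}}]\label{th:real}
Suppose that each of the multisets $\{\E(\alpha_j)\}$ and $\{\E(\beta_j)\}$ is stable under complex conjugation. Then $(V,\nabla)$ underlies a real polarizable variation of Hodge structures of weight $p_+-p_-$ with
\[
    \rk H^{p-p_-,\,p_+-p}=\#\rho^{-1}(p).
\]
\end{theorem}
The deduction from Theorem~\ref{th:main} is given in Section~\ref{sect:real}.

\subsection{Local Hodge invariants}\label{sect:local}
Let $V$ be any CPVHS on $X$ whose local monodromies have eigenvalues of absolute value one. Fix a puncture $x$. Let $T$ be the monodromy acting on the space of multivalued flat sections near $x$. For $a\in\R$ write $T=\E(-R)$, where the eigenvalues of $R$ lie in $[a,a+1)$. If $v$ is flat, the section $w^Rv$ is single-valued, and
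\begin{equation}\label{eq:frame}
    w\nabla_w(w^Rv)=w^RRv.
\end{equation}
These sections span \emph{Deligne's extension} $V_x^a$ of $V$ across $x$. The interval $(a,a+1]$ gives in the same way an extension $V_x^{>a}$. The family $V_x^a$ decreases with $a$, and the definition gives, for small $\eps>0$,
\begin{equation}\label{eq:rules}
    V_x^{a-\eps}=V_x^a,\quad V_x^{a+\eps}=V_x^{>a},\quad wV_x^a=V_x^{a+1},\quad (V_x^{>a})^*=(V^*)_x^{-a-1}.
\end{equation}

We use the two basic facts about degenerations in the following weak form.

\begin{proposition}\label{pr:Schmid}
{\rm(a)} On an angular sector at $x$, the Hodge norm of a flat section is bounded by a power of $\bigl|\log|w|\bigr|$ as $w\to0$.

{\rm(b)} Each $F^pV$ extends to a holomorphic subbundle $F^pV_x^a$ of $V_x^a$.
\end{proposition}

For quasi-unipotent monodromy these are due to Schmid~\cite[Thms.~6.6, 4.9]{Sch}. For complex variations they belong to the theory of~\cite{Sim}. Direct proofs are in~\cite{SS}, where they are stated in \S2 as the Hodge norm estimates and the convergence part of the nilpotent orbit theorem.

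On a generalized eigenspace of $R$ with eigenvalue $b\ge a$, the operator $w^R$ is $w^b$ times a polynomial in $\log w$. Hence (a) shows that every local section $s$ of $V_x^a$ satisfies
\begin{equation}\label{eq:growth}
    \|s\|=O(|w|^{a-\eps})\quad\text{for all }\eps>0.
\end{equation}
The same holds for sections of $\gr^pV_x^a$, because they lift locally to $F^pV_x^a$, and the projection to $H^p$ does not increase norms.

For $\gamma\in\R$ the space of \emph{nearby cycles} is
\[
    \psi_{x,\gamma}:=V_x^{-\gamma}/V_x^{>-\gamma}.
\]
Its dimension is the multiplicity of $\E(\gamma)$ as an eigenvalue of $T$. It carries the quotient filtration $F$ and the nilpotent operator $N$ induced by $w\nabla_w+\gamma$. Let $W$ be the weight filtration of $N$, and for $l\ge0$ let $P^l\subset\gr^W_l\psi_{x,\gamma}$ be the kernel of $N^{l+1}:\gr_l^W\to\gr^W_{-l-2}$. The \emph{local Hodge invariants} at $x$ attached to the eigenvalue $\E(\gamma)$ are
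\[
    \nu^p_{\gamma,l}:=\dim\gr^pP^l.
\]
We will only meet the case where $N$ is a single Jordan block, say of size $m$. Then $P^{m-1}=\psi_{x,\gamma}/N\psi_{x,\gamma}$, and the other $P^l$ vanish.

\begin{theorem}[{\cite[Thm.~3]{Fed}}]\label{th:nu}
Any CPVHS on the hypergeometric bundle $(V,\nabla)$ can be shifted so that the following hold simultaneously.

{\rm(a)} At $z=0$ we have $\nu^p_{\alpha_k,l}=1$ for
\[
    p=\#\{j:\alpha_j\le\alpha_k\}-\#\{j:\beta_j\le\alpha_k\},\qquad l=\mult(\alpha_k)-1,
\]
and $\nu^p_{\alpha_k,l}=0$ for all other pairs $(p,l)$.

{\rm(b)} At $z=\infty$ we have $\nu^p_{-\beta_k,l}=1$ for
\[
    p=\#\{j:\alpha_j<\beta_k\}-\#\{j:\beta_j<\beta_k\},\qquad l=\mult(\beta_k)-1,
\]
and $\nu^p_{-\beta_k,l}=0$ for all other pairs $(p,l)$.

{\rm(c)} $h^p=\#\rho^{-1}(p-1)$ for all $p$.
\end{theorem}
The next two sections prove this theorem.

\section{Twisted Higgs complexes}\label{sect:Higgs}
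\subsection{A vanishing lemma}
In this subsection $V$ is any variation as in Section~\ref{sect:local}. By a \emph{lattice} we mean an extension of $V$ to a vector bundle $E$ on $\P^1$ that lies between two Deligne extensions near each puncture. Let $F^pE$ consist of the sections of $E$ that belong to $F^pV$ over $X$. Near a puncture it is the kernel of a map of vector bundles $E\to V_x^a/F^pV_x^a$, by Proposition~\ref{pr:Schmid}(b), so it is a subbundle. Thus $\gr E$ is a vector bundle of the same rank and degree as $E$, and $\gr(E^*)=(\gr E)^*$. If $E\subset E'$ are lattices, then $F^pE=E\cap F^pE'$. So, for the quotient filtration on $E'/E$, we have an exact sequence
\begin{equation}\label{eq:grexact}
    0\to\gr E\to\gr E'\to\gr(E'/E)\to0.
\end{equation}

For $t\in\R$ let $E_t=E_t(V)$ be the lattice equal to
\[
    V_0^{-t}\text{ near }0,\qquad V_1^0\text{ near }1,\qquad V_\infty^t\text{ near }\infty.
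\]
Call $t$ \emph{generic} if $V_0^{-t}=V_0^{>-t}$ and $V_\infty^t=V_\infty^{>t}$. In this case $-t$ is generic for $V^*$.

\begin{lemma}\label{lm:vanishing}
Let $t$ be generic. If $s\in H^0(\P^1,\gr E_t)$ satisfies $\theta s=0$ on $X$, then $s=0$.
\end{lemma}
\begin{proof}
Write $\nabla_z=\delta+A$ and $\nabla_{\bar z}=\bar\delta+B$, where $\delta$ and $\bar\delta$ preserve each $H^p$, while $A$ and $B$ have degrees $-1$ and $1$. Then $\bar\delta$ defines the holomorphic structure of $\gr V$, and $\theta=zA$. Since $Q$ is flat, the connection $(\delta,\bar\delta)$ preserves the Hodge metric, and $B$ is the adjoint $A^*$. The degree zero part of $[\nabla_z,\nabla_{\bar z}]=0$ is $[\delta,\bar\delta]+[A,A^*]=0$. Therefore a local section $u$ with $\bar\delta u=Au=0$ satisfies $\bar\delta\delta u=AA^*u$, and
\[
    \partial_{\bar z}\partial_z\|u\|^2=\partial_{\bar z}\langle\delta u,u\rangle=\|A^*u\|^2+\|\delta u\|^2\ge0.
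\]

As $t$ is generic, there is $\eta>0$ with $V_0^{-t}=V_0^{-t+2\eta}$ and $V_\infty^t=V_\infty^{t+2\eta}$. Taking for $u$ the branches of $z^t(z-1)^\eta s$, we see that the function
\[
    |z|^{2t}\,|z-1|^{2\eta}\,\|s\|^2
\]
is subharmonic on $X$. By~\eqref{eq:growth} it is $O(|w|^{2\eta-\eps})$ for every $\eps>0$ at each of the three punctures, so it tends to zero there. By the maximum principle it vanishes.
\end{proof}

\subsection{The cohomology is a line}
From now on $V$ is the hypergeometric bundle with a CPVHS. Thus $t$ is generic exactly when it is not congruent modulo $\Z$ to any $\alpha_j$ or $\beta_j$. Put
\[
    G_t:=E_t+DE_t.
\]
This sheaf is an $\cO$-module by the Leibniz rule. It coincides with $E_t$ away from $z=1$, because $D=\pm w\nabla_w$ at $0$ and $\infty$.

At $z=1$ write $T_1=\E(-R)$ with the eigenvalues of $R$ in $[0,1)$. By~\eqref{eq:frame}, $G_t$ is spanned there by $V_1^0$ and the sections $w^{-1}w^Rv$ with $v\in\im R$. In particular, $G_t$ is a lattice. The entire function $(\E(-y)-1)/y$ has no zeros on $[0,1)$, so $\rk R=\rk(T_1-\Id)=1$. Also, $\im R$ contains every generalized eigenspace of $R$ with a non-zero eigenvalue. These two remarks give
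\begin{equation}\label{eq:at1}
    \deg G_t=\deg E_t+1,\qquad G_t\supset V_1^{>-1}\ \text{ near }z=1.
\end{equation}

Since $D(F^{p+1}E_t)\subset F^pG_t$, the Higgs field defines complexes of vector bundles on $\P^1$, placed in cohomological degrees $0$ and $1$:
\[
    K_t^p:=\bigl[\gr^{p+1}E_t\xrightarrow{\ \theta\ }\gr^pG_t\bigr],\qquad K_t:=\bigoplus_pK_t^p.
\]
We write $\HH^\bullet$ for hypercohomology on $\P^1$.

\begin{proposition}\label{pr:line}
For generic $t$ we have $\HH^0(K_t)=\HH^2(K_t)=0$ and $\dim\HH^1(K_t)=1$.
\end{proposition}
\begin{proof}
Lemma~\ref{lm:vanishing} says that $\HH^0(K_t)=0$.

The space $\HH^2(K_t)$ is the cokernel of $\theta:H^1(\gr E_t)\to H^1(\gr G_t)$. The form $dz/z$ identifies $\Omega^1_{\P^1}$ with $\cO(-[0]-[\infty])$. So, by Serre duality, $\HH^2(K_t)^*$ is the space of global sections of $\gr G'$ killed by the Higgs field of $V^*$, where $G':=G_t^*(-[0]-[\infty])$. By~\eqref{eq:rules}, \eqref{eq:at1}, and the genericity of $t$,
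\[
    G'=(V^*)_0^{t}\text{ near }0,\qquad G'\subset(V^*)_1^0\text{ near }1,\qquad G'=(V^*)_\infty^{-t}\text{ near }\infty.
\]
Thus $\gr G'\subset\gr E_{-t}(V^*)$, and Lemma~\ref{lm:vanishing} for $V^*$ gives $\HH^2(K_t)=0$.

Finally, by Riemann--Roch and~\eqref{eq:at1}, the Euler characteristic of $K_t$ is $\deg E_t-\deg G_t=-1$.
\end{proof}

For generic $t$ we can therefore define an integer
\[
    n(t):=\text{the unique $p$ such that }\HH^1(K_t^p)\ne0.
\]
On an interval of generic numbers $K_t$ does not change, so $n(t)$ is constant there.

\section{Proof of Theorem~\ref{th:nu}}\label{sect:proof}
\subsection{Crossing a parameter}
Let $\gamma$ be one of the parameters and let $m$ be its multiplicity. For a small $\eps>0$ put
\[
    (t,\,t',\,\psi):=
    \begin{cases}
        (\gamma-\eps,\ \gamma+\eps,\ \psi_{0,\gamma})&\text{if }\gamma=\alpha_k,\\
        (\gamma+\eps,\ \gamma-\eps,\ \psi_{\infty,-\gamma})&\text{if }\gamma=\beta_k.
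    \end{cases}
\]
In both cases $\dim\psi=m$.

\begin{proposition}\label{pr:jump}
We have $n(t')=n(t)+m$. The space $\gr^p\psi$ is a line for $n(t)<p\le n(t')$ and is zero for all other $p$. The operator $N$ on $\psi$ is a single Jordan block, and $\gr^{n(t')}(\psi/N\psi)\ne0$.
\end{proposition}
\begin{proof}
Since no $\alpha_j$ is equal to a $\beta_k$, the lattices $E_t$ and $E_{t'}$ differ at only one of the points $0$ and $\infty$. By~\eqref{eq:rules} we have $E_t\subset E_{t'}$ and $E_{t'}/E_t=G_{t'}/G_t=\psi$. On this quotient $D$ acts as $-\gamma\pm N$. So $N$ induces an operator $\bar N$ of degree $-1$ on $\gr\psi$, and $\theta$ induces $\pm\bar N$. Now~\eqref{eq:grexact} gives exact sequences of complexes
\[
    0\to K_t^p\to K_{t'}^p\to\bigl[\gr^{p+1}\psi\xrightarrow{\pm\bar N}\gr^p\psi\bigr]\to0,
\]
where the last complex is supported at a point. By Proposition~\ref{pr:line}, the long exact sequences reduce to
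\[
    0\to(\Ker\bar N)^{p+1}\to\HH^1(K_t^p)\to\HH^1(K_{t'}^p)\to(\Coker\bar N)^p\to0,
\]
where the superscripts on the outer terms denote graded components.

A nilpotent operator on a non-zero space has non-zero kernel and cokernel. Hence $\Ker\bar N$ is a line in degree $n(t)+1$, and $\Coker\bar N$ is a line in degree $n(t')$. If $\bar v\in\gr^{n(t')}\psi$ generates the cokernel, then
\[
    \bar v,\ \bar N\bar v,\ \ldots,\ \bar N^{m-1}\bar v
\]
is a basis of $\gr\psi$. The last vector spans the kernel, so $n(t')-(m-1)=n(t)+1$. This proves the first two assertions.

Lift $\bar v$ to $v\in F^{n(t')}\psi$. Then $N^{m-1}v\ne0$, so $N$ is a single Jordan block and $v\notin N\psi$. As $F^{n(t')+1}\psi=0$, the last assertion follows.
\end{proof}

\subsection{End of the proof}
Shift the grading so that $n(t)=0$ for small negative $t$. By Proposition~\ref{pr:jump}, as $t$ increases, $n(t)$ goes up by $\mult(\alpha_k)$ at $\alpha_k$ and down by $\mult(\beta_k)$ at $\beta_k$. So for generic $t\in[-\eps,1)$
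\[
    n(t)=\#\{j:\alpha_j<t\}-\#\{j:\beta_j<t\}.
\]
The same proposition shows that $\psi$ has exactly one non-zero local Hodge invariant. It equals $1$ and occurs for $l=m-1$ and $p=n(t')$. Substituting $t'=\alpha_k+\eps$ gives (a), and substituting $t'=\beta_k-\eps$ gives (b).

For (c), note that $\gr^pV_\infty^0/\gr^pV_\infty^1$ is the fiber at $\infty$ of a vector bundle of rank $h^p$. Filter it by the images of $\gr^pV_\infty^a$ with $0\le a\le1$. By~\eqref{eq:grexact},
\[
    h^p=\sum_\beta\dim\gr^p\psi_{\infty,-\beta},
\]
where $\beta$ runs over the distinct values of the $\beta_k$. Fix such a value, say $\beta=\beta_{b+1}=\ldots=\beta_{b+m}$ of multiplicity $m$, and let $c:=\#\{j:\alpha_j<\beta\}$. Then $n(\beta-\eps)=c-b$. By Proposition~\ref{pr:jump}, $\beta$ contributes $1$ to $h^p$ for
\[
    p=c-b,\ c-b-1,\ \ldots,\ c-b-m+1,
\]
and nothing otherwise. These are the numbers $\rho(k)+1$ for $k=b+1,\ldots,b+m$. Summing over $\beta$, we get $h^p=\#\rho^{-1}(p-1)$. Theorems~\ref{th:nu} and~\ref{th:main} are proved.\qed

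\section{Proof of Theorem~\ref{th:real}}\label{sect:real}
This deduction is essentially that of~\cite[\S6]{Fed} and is included for completeness. Under the hypothesis, the companion matrices of Proposition~\ref{pr:monodromy}(b) are real, so $V$ has a flat complex conjugation. Put $d:=p_+-p_-$. By Theorem~\ref{th:main} there is a CPVHS on $V$ with $h^p=\#\rho^{-1}(p+p_-)$. Its extreme non-zero components are $H^0$ and $H^d$.

Let $Q$ be a polarization, linear in the first argument. The bundles $\overline{H^{-p}}$ form another CPVHS, polarized by $Q'(u,v):=\overline{Q(\bar u,\bar v)}$. By uniqueness the two variations differ by a shift, and comparing the extreme components gives $\overline{H^p}=H^{d-p}$. So $H^{p,d-p}:=H^p$ is a real variation of weight $d$ with the required ranks.

The form $(-1)^dQ'$ also polarizes $H^\bullet$. Replacing $Q$ by $Q+(-1)^dQ'$, we may assume that $Q'=(-1)^dQ$. Then $S(u,v):=i^dQ(u,\bar v)$ is a flat bilinear form that is real and $(-1)^d$-symmetric. It pairs $H^{p,q}$ only with $H^{q,p}$, and for non-zero $u\in H^{p,q}$ we have $i^{p-q}S(u,\bar u)=(-1)^pQ(u,u)>0$. Thus $S$ is a real polarization.\qed

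\end{document}
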